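\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\begin{document}

\title{Hidden symmetries of arbitrary rank in Einstein spaces,
gauge covariant momenta and oxidation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The oxidation of charged particle systems is used to construct solutions
of the vacuum Einstein equations with St\"ackel-Killing tensors of
arbitrarily high rank in a fixed dimension. For every $N\geq3$, every
$D\geq7$ and every cosmological constant, a $D$-dimensional Lorentzian
solution is given with a tensor of rank $N$ which is functionally
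independent, even locally, of all tensors of lower rank and of their
Poisson brackets. For $D\geq10$ and $N\geq4$ geodesically complete
Ricci-flat examples are obtained. In Riemannian signature the rank is
shown to be unbounded in dimension eleven, both for Ricci-flat and for
homogeneous Einstein metrics.
\end{abstract}

\section{Introduction}

A constant of geodesic motion which is a homogeneous polynomial of degree
$N$ in the momenta corresponds to a St\"ackel-Killing (SK) tensor of rank
$N$. The tensor is called irreducible if it is not a sum of products of
SK tensors of lower rank. Irreducible tensors of rank $2$ occur in some
of the best known Ricci-flat spaces, such as Kerr and Euclidean Taub-NUT.

Further examples are produced by oxidation, in which gauge fields and
potentials are absorbed into the metric of a larger space \cite{LPE}.
Visinescu \cite{MV} combined this procedure with the gauge covariant
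formalism of van Holten \cite{vH} and applied it to Kepler systems in a
monopole field. The resulting hidden symmetries have rank $2$, no field
equations are imposed on the oxidized metric, and higher ranks are
indicated as a direction for further work.

Without field equations high ranks are known to occur. There are surfaces
with integrals of any degree \cite{KK} and magnetic systems with
integrals of arbitrarily high order \cite{MS}. Lifts of integrable tops
give Lorentzian metrics with tensors of ranks $3$ and $4$ \cite{GHKW},
and lifts of the Calogero model give ranks up to $D-2$ in dimension $D$
\cite{AG1,AG2}. Gray, Odak, Krtou\v{s} and Kubiz\v{n}\'ak \cite{GOKK}
build SK tensors from the Killing vectors of a lower-dimensional space.
They obtain towers of growing rank as iterated brackets of rank $2$
tensors, notably in off-shell Lense-Thirring spacetimes.

Much less is known for Einstein metrics. Cariglia and Galajinsky
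\cite{CG} found Ricci-flat metrics with irreducible tensors of ranks $3$
and $4$, but these have two time directions and are geodesically
incomplete. They asked for complete examples, for higher ranks and for
Lorentzian signature. On Riemannian homogeneous spaces irreducible
tensors of rank $2$ are known \cite{dBM,DN}, and the occurrence of
generators of higher rank on nilpotent and solvable groups is part of
Problem 60 in \cite{BKM}.

Here we obtain SK tensors which are functionally independent of all SK
tensors of lower rank and of their iterated brackets. We call such
tensors {\it essential}. They are in particular irreducible. We construct:

1) Lorentzian Einstein metrics, with any cosmological constant and in any
dimension $D\geq7$, having an essential tensor of any prescribed rank
$N\geq3$ (Theorem \ref{T1});

2) Riemannian metrics in dimension $11$, either Ricci-flat or homogeneous
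Einstein, with essential tensors of arbitrarily high rank (Theorem
\ref{T2});

3) geodesically complete Ricci-flat Lorentzian metrics on $\R^D$,
$D\geq10$, having an essential tensor of any prescribed rank $N\geq4$
(Theorem \ref{T3}).

We know of no earlier family of Einstein metrics of fixed dimension with
irreducible SK tensors of unbounded rank. The conserved quantities
themselves are resonant products, of the kind familiar from the
anisotropic oscillator \cite{JH,MS}. The new points are that an arbitrary
resonance is compatible with the Einstein equations, and that all SK
tensors of lower rank can be controlled without solving the Killing
equations.

The material is arranged as follows. Section 2 contains a criterion for a
tensor to be essential and a lower bound on the rank. In Section 3 we
consider the oxidation of a particle in constant magnetic fields and
reduce the search for its SK tensors to one radial equation. In Section 4
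we solve the Einstein equations for these metrics and prove the first two
results. The complete spacetimes are obtained in Section 5 by an
Eisenhart lift. The last Section deals with lower dimensions and open
questions.

\section{Conserved quantities and their rank}

We identify an SK tensor with the homogeneous polynomial $K$ in the
momenta which satisfies
\be
\dot K=\{K,H\}=0\,,\qquad H=\frac12 g^{ij}p_ip_j\,,\qquad
\{x^i,p_j\}=\delta^i_j\,.
\ee
The space of complex-valued SK tensors of rank $d$ on $M$ is denoted by
$V_d$. The bracket with a Killing vector maps $V_d$ to itself.

All our manifolds are connected and simply connected, and all metrics are
analytic. We use two standard facts.

(a) The SK tensors of rank $d$ correspond to the parallel sections of a
linear connection built from the metric on a bundle of finite rank
\cite{GT,HTY}. Hence they are analytic and $V_d$ is finite-dimensional.
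For an analytic connection on a simply connected manifold the local and
global holonomy groups coincide \cite[Ch.~II, \S10]{KN}. Therefore an SK
tensor defined on a connected open subset extends to $M$.

(b) For a constant metric of any signature, an SK tensor of rank $d$ is a
homogeneous polynomial of degree $d$ in the $p_i$ and $x_ip_j-x_jp_i$
\cite{GT}.

For a connected open set $O\subset M$, let ${\cal A}_N(O)$ be the Poisson
algebra generated by the SK tensors on $O$ of rank less than $N$. A real
SK tensor $K$ of rank $N$ is {\it essential} if, for every $O$, the
differential $dK$ lies outside the span of the differentials of
${\cal A}_N(O)$ on an open dense subset of $T^\star O$.

\begin{lemma}\label{L1}
Let $I$ be a real function on phase space which is a quotient of two
analytic functions. If $\{V_d,I\}=0$ for all $d<N$, then every real
$K\in V_N$ with $\{K,I\}\not\equiv0$ is essential.
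\end{lemma}

Indeed, by (a) and the Leibniz and Jacobi identities the Hamiltonian
vector field of $I$ annihilates ${\cal A}_N(O)$. By analyticity its value
on $K$ is nonzero on an open dense set.

In our examples $M$ is a product of intervals and of $\nu$ planes with
coordinates $z_k=x_k+iy_k$, and the rotation of each plane is an
isometry. We write
\be
P_k=p_{x_k}+ip_{y_k}\,,\quad L_k=x_kp_{y_k}-y_kp_{x_k}\,,\quad
\sigma_k=\frac12(x_kdy_k-y_kdx_k)\,.
\ee
Sums over the index $k$ are always shown explicitly. A function $K$ has
{\it weight} $n\in\Z^\nu$ if $\{K,L_k\}=in_kK$ for all $k$. Since the
$L_k$ generate a torus action, $V_d$ is a direct sum of weight spaces.

\begin{lemma}\label{L2}
Every weight $n$ of $V_d$ satisfies $|n_k|\leq d$ and
$\sum_k|n_k|\leq2d$.
\end{lemma}

To prove this, take $K\neq0$ of weight $n$ and expand its coefficients in
Taylor series about a point $o$ at which all $z_k$ vanish. Let $K_0$ be
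the nonzero homogeneous part of lowest degree in the coordinates. The
torus acts linearly, so $K_0$ also has weight $n$. The terms of lowest
degree in $\{K,H\}=0$ give $g^{ij}(o)p_i\partial_jK_0=0$, so $K_0$ is an
SK tensor of the constant metric $g(o)$. The complex Killing vectors of
that metric have a basis with weights among $0$, $\pm e_j$ and
$\pm e_j\pm e_k$ ($j\neq k$), where $e_k$ is the standard basis of
$\Z^\nu$. By (b), $n$ is a sum of $d$ such weights, and both inequalities
follow.

\section{Hamiltonian reduction}

Let a particle move on a space with metric $dr^2+a(r)^2\sum_k|dz_k|^2$,
where $r$ ranges over an open interval. We couple it to $m$ Abelian gauge
fields with potentials $\sum_kq_k^A\sigma_k$, $A=1,\dots,m$, where
$q_k\in\R^m$ are nonzero constant vectors. Unfolding the gauge fields
with fibre coordinates $\psi\in\R^m$ gives
\be\label{gen}
ds^2=dr^2+a^2\sum_{k=1}^\nu|dz_k|^2+G_{AB}(r)\,\theta^A\theta^B\,,\qquad
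\theta^A=d\psi^A+\sum_kq_k^A\sigma_k\,,
\ee
with $G$ nondegenerate. This is an analogue of the generalized Taub-NUT
metric used in \cite{MV}, with the sphere replaced by several planes and
the circle by a fibre of any signature.

Let $\mu_A$ be the momenta conjugate to $\psi^A$ and put
\be
\omega_k=q_k^A\mu_A\,,\qquad
\Pi_k=P_k-\frac i2\,\omega_kz_k\,,\qquad
\Gamma_k=P_k+\frac i2\,\omega_kz_k\,.
\ee
The $\Pi_k$ are the gauge covariant momenta and the $\Gamma_k$ generate
the magnetic translations. With $J_k=\frac12|\Pi_k|^2$ the geodesic
Hamiltonian is
\be\label{HU}
H=\frac12p_r^2+U\,,\qquad
U=\frac1{a^2}\sum_kJ_k+\frac12G^{AB}\mu_A\mu_B\,.
\ee
Up to complex conjugation, the only nonzero brackets among the $\Pi_k$,
$\Gamma_k$, their conjugates, the $L_k$ and the $\mu_A$ are
\be
\{\Gamma_k,\bar\Gamma_k\}=-\{\Pi_k,\bar\Pi_k\}=2i\omega_k\,,\quad
\{\Pi_k,L_k\}=i\Pi_k\,,\quad\{\Gamma_k,L_k\}=i\Gamma_k\,.
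\ee
Thus $L_k,\Gamma_k,\bar\Gamma_k,\mu_A$ span a solvable Lie algebra
$\mathfrak s$ of complex Killing vectors. Its derived algebra is spanned
by $\Gamma_k,\bar\Gamma_k,\omega_k$. The covariant momenta rotate
according to
\be\label{rot}
\dot\Pi_k=-\frac{i\omega_k}{a^2}\,\Pi_k\,.
\ee

We shall apply Lemma \ref{L1} to the function
\be\label{I}
I=\frac{J_1}{\omega_1}\,,
\ee
which commutes with $H$ and with $\mathfrak s$. Its flow, defined for
$\omega_1\neq0$, is $2\pi$-periodic. To see this, note that the flow
rotates $\Pi_1$ according to $\{\Pi_1,I\}=-i\Pi_1$ and fixes $\Gamma_1$
and $\mu$. Hence $z_1=(\Gamma_1-\Pi_1)/(i\omega_1)$ and $P_1$ are
periodic. The only other variable which moves is $\psi$. Its velocity
$-q_1\re(\bar\Pi_1\Gamma_1)/(2\omega_1^2)$ has zero mean over a period.

Suppose now that $\{V_d,I\}\neq0$, and consider the space
\be
W=\omega_1^2\,\{V_d,I\}\,.
\ee
Its elements are conserved and polynomial in the momenta. They are
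derivatives along the flow of $I$, so they have zero mean on its orbits.
The map $K\mapsto\omega_1^2\{K,I\}$ commutes with the action of
$\mathfrak s$, so $W$ is a nonzero quotient of the finite-dimensional
$\mathfrak s$-module $V_d$. By Lie's theorem $W$ contains a common
eigenvector $Y\neq0$ of $\mathfrak s$, and $Y$ is annihilated by the
derived algebra. Its weight $n$ is a weight of $V_d$.

The eigenvalue equations for $\mu_A$ read
$\partial Y/\partial\psi^A=\gamma_AY$ with $\gamma\in\C^m$, and
$\{Y,\omega_k\}=0$ gives $\gamma_Aq_k^A=0$. In the coordinates
$(r,p_r,\psi,\mu,z,\Pi)$ we have
\be
\{\,\cdot\,,\Gamma_k\}=2\frac{\partial}{\partial\bar z_k}
+\frac i2z_kq_k^A\frac{\partial}{\partial\psi^A}\,.
\ee
Since $Y$ commutes with $\Gamma_k$ and $\bar\Gamma_k$, it does not depend
on $z_k$ or $\bar z_k$. Having weight $n$, it is of the form
\be\label{Y}
Y=e^{\gamma_A\psi^A}\,\Pi_1^{[n_1]}\cdots\Pi_\nu^{[n_\nu]}\,
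f(r,p_r,\mu,J)\,,
\ee
where $\Pi^{[j]}$ means $\Pi^j$ for $j\geq0$ and $\bar\Pi^{-j}$ for
$j<0$. The exponential commutes with all $\omega_k$, $\Pi_k$ and
$\bar\Pi_k$, so that $\{Y,I\}=-in_1Y$. If $n_1$ were zero, $Y$ would be
constant on the orbits of $I$ and would equal its mean, which vanishes.
Hence $n_1\neq0$. Inserting \eqref{Y} into $\{Y,H\}=0$ and using
\eqref{rot}, we arrive at the following statement, in which a prime
denotes $\partial/\partial r$.

\begin{lemma}\label{L3}
If $\{V_d,I\}\neq0$ for the metric \eqref{gen}, then there exist a weight
$n$ of $V_d$ with $n_1\neq0$, a vector $\gamma\in\C^m$ with
$\gamma_Aq_k^A=0$ for all $k$, and a function $f\not\equiv0$, analytic in
$r$ and polynomial in $p_r,\mu,J$, such that
\be\label{rad}
p_rf'-U'\frac{\partial f}{\partial p_r}
+\Big(G^{AB}\gamma_A\mu_B-\frac i{a^2}\sum_kn_k\omega_k\Big)f=0\,.
\ee
\end{lemma}

Equation \eqref{rad} is a polynomial identity in the $J_k$, so it also
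holds for negative values of these variables.

\section{Unfolding to Einstein metrics}

Let us put $S=a^{2\nu}|\det G|^{1/2}$ and $X=\frac12G^{-1}G'$. The
Kaluza-Klein formulas for the hypersurfaces $r={\rm const}$, combined
with the Gauss and Riccati equations, give the Ricci endomorphism of
\eqref{gen}:
\begin{align}
R^r{}_r&=-2\nu\,\frac{a''}{a}-\operatorname{tr}(X'+X^2)\,,\label{R1}\\
R_{(k)}&=-\frac1S\Big(S\,\frac{a'}a\Big)'
-\frac{G_{AB}q_k^Aq_k^B}{2a^4}\,,\label{R2}\\
R^A{}_B&=-\frac1S\big(SX^A{}_B\big)'
+\frac1{2a^4}\sum_kq_k^A\,G_{BC}\,q_k^C\,.\label{R3}
\end{align}
Here $R_{(k)}$ is the eigenvalue on the horizontal lift of the $k$-th
plane. The mixed components vanish, because the hypersurfaces are
homogeneous and the rotations and the map
$(z,\psi)\mapsto(\bar z,-\psi)$ are isometries.

By \eqref{R2}, the Einstein equations $R_{ij}=\lambda g_{ij}$ require all
the $q_k$ to have the same length. For a one-dimensional fibre this
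forces the frequencies $\omega_k$ to be equal up to sign. We avoid this
restriction in two ways: by taking parallel null vectors $q_k$, or by
taking unit vectors with different directions.

\subsection{Lorentzian metrics}

Let $\nu=2$ and $\psi=(u,v,w)$ with $w\in\R^{D-7}$. We choose
$q_1=\partial_v$ and $q_2=\beta\,\partial_v$ with $\beta>0$, and
\begin{align}\label{lor}
ds^2={}&dr^2+a^2\big(|dz_1|^2+|dz_2|^2+|dw|^2\big)\nonumber\\
&+2b^2\,du\,\big(dv+\sigma_1+\beta\sigma_2-\Phi\,du\big)\,,
\end{align}
where $a,b,\Phi$ are functions of $r$. With $\ell=D-3$ we have
$S=a^\ell b^2$. The only off-diagonal entry of $X$ is $X^v{}_u=-\Phi'$,
and the Einstein equations become
\be\label{E1}
\Big(S\frac{a'}a\Big)'=\Big(S\frac{b'}b\Big)'=-\lambda S\,,\qquad
\ell\,\frac{a''}a+2\,\frac{b''}b=-\lambda\,,
\ee
\be\label{E2}
(S\Phi')'=-\frac{1+\beta^2}2\,\frac{Sb^2}{a^4}\,.
\ee

Equations \eqref{E1} have the usual solutions of Kasner type. Let $S$
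solve $S''=-(\ell+2)\lambda S$ with $S(0)=0$, $S'(0)=1$, on an interval
$(0,r_*)$ where $S>0$. Let $T$ be a primitive of $1/S$, and set
\be\label{ab}
a^{\ell+2}=S\,e^{2\kappa T}\,,\qquad b^{\ell+2}=S\,e^{-\ell\kappa T}\,,
\qquad\kappa=\sqrt{\frac{\ell+1}{2\ell}}\,.
\ee
Then $a^\ell b^2=S$, and the first two equations \eqref{E1} follow from
the equation for $S$. The third follows from
$S'^2+(\ell+2)\lambda S^2=1$, since
\be
\ell\,\frac{a''}a+2\,\frac{b''}b
=-(\ell+2)\lambda+\frac{\ell+1}{\ell+2}\,\frac{1-S'^2}{S^2}=-\lambda\,.
\ee
Finally \eqref{E2} determines $\Phi$ by two quadratures, for any value of
$\beta$. Because $\ell\kappa>1$, we have $a^{-2}\to\infty$ and
$b^{-2}\to0$ as $r\to0$. In particular the functions $1,a^{-2},b^{-2}$
are linearly independent.

We now show that the weight in Lemma \ref{L3} must satisfy
\be\label{res}
n_1+\beta n_2=0\,.
\ee
In the present case $\gamma_v=0$, and
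\begin{align}
U&=\frac{J_1+J_2+\frac12|p_w|^2}{a^2}+\frac{p_up_v+\Phi p_v^2}{b^2}\,,\\
G^{AB}\gamma_A\mu_B&=\frac{\gamma_up_v}{b^2}
+\frac{\gamma_w\cdot p_w}{a^2}\,.
\end{align}
We substitute $p_v=\epsilon$, $p_u=Q/\epsilon$, $p_w=\epsilon^2\eta$.
Then $f$ becomes a Laurent polynomial
$\epsilon^j(f_0+\epsilon f_1+\cdots)$ with $f_0\not\equiv0$, and
\be
U=U_0+O(\epsilon^2)\,,\qquad U_0=\frac{J_1+J_2}{a^2}+\frac Q{b^2}\,.
\ee
Let ${\cal D}=p_r\partial_r-U_0'\partial_{p_r}$ be the time derivative
for one-dimensional motion in the potential $U_0$. The two lowest orders
of \eqref{rad} are
\be\label{f01}
{\cal D}f_0=0\,,\qquad{\cal D}f_1=-\chi f_0\,,\qquad
\chi(r)=\frac{\gamma_u}{b^2}-i\,\frac{n_1+\beta n_2}{a^2}\,.
\ee

For a dense set of real parameters $(J_1,J_2,Q,\eta)$, the analytic
function $f_0$ of $(r,p_r)$ is not identically zero. Suppose that for
such parameters $U_0$ has a nondegenerate minimum at $r_0$. Then there
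are closed orbits of $\cal D$, arbitrarily near $(r_0,0)$, on which $f_0$
is a nonzero constant. By \eqref{f01} the time average of $\chi$ over
each of them vanishes, and in the limit $\chi(r_0)=0$. Nondegenerate
minima persist and vary continuously with the parameters, so the same
conclusion holds for all real parameters.

The analytic functions $(a^{-2})'$ and $(b^{-2})'$ are linearly
independent, so their Wronskian is nonzero on a dense set. At any point
$r_0$ of this set we can choose $J_1+J_2$ and $Q$ so that $U_0'(r_0)=0$
and $U_0''(r_0)=1$. Therefore $\chi\equiv0$, which implies \eqref{res}.

Let us take $\beta=N$, an integer. If $\{V_d,I\}\neq0$, then \eqref{res}
and $n_1\neq0$ give $|n_1|\geq N$, and Lemma \ref{L2} gives $d\geq N$.
Thus every SK tensor of rank less than $N$ commutes with $I$.

On the other hand $\omega_2=N\omega_1=Np_v$, so $\Pi_1^N\bar\Pi_2$ is
conserved by \eqref{rot}. At $p_v=0$ it coincides with the conserved
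quantity $\Gamma_1^N\bar\Gamma_2$. Consequently
\be\label{KN}
K_N=\frac{\Gamma_1^N\bar\Gamma_2-\Pi_1^N\bar\Pi_2}{p_v}
\ee
is a conserved homogeneous polynomial of degree $N$. It satisfies
$\{K_N,I\}=iN\Pi_1^N\bar\Pi_2/p_v$, whose real part is not identically
zero. Lemma \ref{L1} now gives our first result.

\begin{theorem}\label{T1}
Let $D\geq7$, $N\geq3$ and $\lambda\in\R$. The Lorentzian metric
\eqref{lor}, with $\beta=N$ and with $a,b,\Phi$ given by \eqref{ab} and
\eqref{E2}, satisfies $R_{ij}=\lambda g_{ij}$ and admits the essential
SK tensor $\re K_N$ of rank $N$.
\end{theorem}

For example, the Ricci-flat metric in seven dimensions is
\begin{align}
ds_7^2={}&dr^2+r^{(2+\sqrt{10})/6}\big(|dz_1|^2+|dz_2|^2\big)\nonumber\\
&+r^{(1-\sqrt{10})/3}\,du\,\Big(2dv+2\sigma_1+2N\sigma_2
+\frac{1+N^2}{\delta^2}\,r^\delta\,du\Big)\,,
\end{align}
with $r>0$ and $\delta=(5-2\sqrt{10})/3$.

\subsection{Riemannian metrics}

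Now let $\nu=4$, $m=2$ and $G_{AB}=c(r)^2\delta_{AB}$, so that $D=11$.
For an even integer $s\geq2$ we put $\zeta=s+i$. Identifying $\R^2$ with
$\C$, we choose the unit vectors
\be
q_1=1\,,\qquad q_2=i\,,\qquad q_3=-\zeta/\bar\zeta\,,\qquad q_4=iq_3\,.
\ee
They form two orthonormal bases, so $\sum_kq_k^Aq_k^B=2\delta^{AB}$.
With $S=a^8c^2$ the Einstein equations are
\be\label{E3}
\frac1S\Big(S\frac{a'}a\Big)'+\frac{c^2}{2a^4}
=\frac1S\Big(S\frac{c'}c\Big)'-\frac{c^2}{a^4}
=8\,\frac{a''}a+2\,\frac{c''}c=-\lambda\,.
\ee
They do not involve $s$. We give two solutions.

1) For $r\in\R$ and
\be\label{solv}
a=e^r\,,\qquad c^2=8e^{4r}\,,
\ee
equations \eqref{E3} hold with $\lambda=-16$. The magnetic translations,
the translations of $\psi$ and the maps
$(r,z,\psi)\mapsto(r+t,e^{-t}z,e^{-2t}\psi)$ generate a simply transitive
solvable group of isometries. The metric is therefore homogeneous and
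complete. It is an Einstein solvmanifold of the type studied in
\cite{GK}.

2) For $t>0$ and
\be\label{flat}
dr^2=t^{-13/9}e^{-4t}dt^2\,,\qquad a^2=t^{-1/36}e^{-t}\,,\qquad
c^2=t^{7/18}e^{2t}\,,
\ee
the metric is Ricci-flat. Indeed $S=t^{5/18}e^{-2t}$ and
$S^2c^2/a^4=t$, and the operator $\vartheta=S\,d/dr$ equals $t\,d/dt$.
For $\lambda=0$ the first two equations \eqref{E3} read
$\vartheta^2\log a=-t/2$ and $\vartheta^2\log c=t$, and they are
satisfied. The third reads
\be
(\vartheta\log S)^2-\vartheta^2\log S
=8(\vartheta\log a)^2+2(\vartheta\log c)^2\,,
\ee
and both sides equal $4t^2+\frac89t+\frac{25}{324}$.

Suppose that $\{V_d,I\}\neq0$ for either metric. The $q_k$ span $\R^2$,
so $\gamma=0$ in Lemma \ref{L3}. With $\tau=\sum_kn_kq_k\in\R^2$,
equation \eqref{rad} becomes
\be
p_rf'-U'\frac{\partial f}{\partial p_r}=\frac i{a^2}\,\tau^A\mu_A\,f\,.
\ee
Write $\mu=|\mu|(\cos\varphi,\sin\varphi)$. Then $f$ is a nonzero
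trigonometric polynomial in $\varphi$, and $U$ does not depend on
$\varphi$. The degree of the left-hand side is at most that of $f$. If
$\tau\neq0$, the degree of the right-hand side is larger by one. Hence
$\tau=0$, that is
\be
(n_1+in_2)\,\bar\zeta=(n_3+in_4)\,\zeta\,.
\ee

The Gaussian integers $\zeta$ and $\bar\zeta$ are coprime, because a
common divisor divides both $2$ and the odd number $s^2+1$. So
$n_1+in_2$ is a nonzero multiple of $\zeta$, and $n_3+in_4$ has the same
modulus. It follows that $\sum_k|n_k|\geq2|\zeta|>2s$, and $d>s$ by Lemma
\ref{L2}.

Conversely $sq_1+q_2+sq_3-q_4=0$. By \eqref{rot} the product
\be
Z=\Pi_1^s\,\Pi_2\,\Pi_3^s\,\bar\Pi_4
\ee
is an SK tensor of rank $2s+2$, and $\{Z,I\}=-isZ\neq0$. Let $N$ be the
least rank with $\{V_N,I\}\neq0$. Then $s<N\leq2s+2$, and since $I$ is
real some real element of $V_N$ fails to commute with it. By Lemma
\ref{L1} we obtain:

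\begin{theorem}\label{T2}
For every even $s\geq2$, the homogeneous Einstein metric \eqref{solv} and
the Ricci-flat metric \eqref{flat}, both Riemannian and of dimension
$11$, admit an essential SK tensor of some rank $N$ with $s<N\leq2s+2$.
\end{theorem}

\section{Eisenhart lift}

The spacetimes \eqref{lor} are incomplete at $r=0$. To obtain complete
ones we start from a particle in Euclidean space with a vector potential
$A$ and a scalar potential $\Phi$, both independent of time. Its null
Eisenhart lift is
\be\label{ED}
ds^2=dx^idx^i+2du\,(dv+A-\Phi\,du)\,,
\ee
with Hamiltonian $H=\frac12|p-p_vA|^2+p_up_v+\Phi p_v^2$. The null vector
$\partial_v$ is covariantly constant. With $F=dA$, the metric is
Ricci-flat if and only if \cite{DGH,FIZ}
\be\label{vac}
\partial_jF_{ij}=0\,,\qquad\Delta\Phi+\frac14F_{ij}F_{ij}=0\,.
\ee

We take the Euclidean space $\C^3\times\R^{D-8}$, $D\geq10$, with
coordinates $(z_1,z_2,z_3,w)$. For $N\geq4$ there is a nondegenerate
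triangle with sides $N-1$, $N-2$ and $3$. Hence there are unit vectors
$q_1,q_2,q_3\in\R^{D-8}$ which span a plane and satisfy
\be\label{tri}
(N-1)\,q_1+(N-2)\,q_2+3\,q_3=0\,.
\ee
With $h_k=q_k\cdot w$ and $\rho^2=\sum_k|z_k|^2$, we define on $\R^D$ the
metric
\be\label{pp}
ds^2=\sum_{k=1}^3|dz_k-ih_kz_k\,du|^2+|dw|^2+2\,du\,dv
-\frac{\rho^4}{32}\,du^2\,.
\ee
It has the form \eqref{ED} with
\be
A=-2\sum_kh_k\sigma_k\,,\qquad
\Phi=\frac{\rho^4}{64}-\frac12\sum_kh_k^2|z_k|^2\,.
\ee
The potential $A$ has zero divergence and harmonic components, which
gives the first equation \eqref{vac}. Using $|q_k|=1$ and
$\Delta\rho^4=32\rho^2$ we find
\be
\frac14F_{ij}F_{ij}=\frac{\rho^2}2+2\sum_kh_k^2=-\Delta\Phi\,.
\ee
Thus \eqref{pp} is Ricci-flat.

The geodesic Hamiltonian is
\be
H=E+\frac12|p_w|^2+p_up_v+p_v\sum_kh_kL_k\,,\qquad
E=\frac12\sum_k|P_k|^2+\frac{p_v^2\rho^4}{64}\,.
\ee
The quantities $p_u,p_v,L_k$ and $E$ are conserved, and
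\begin{align}
\dot z_k&=P_k+ip_vh_kz_k\,,&
\dot P_k&=-\frac{p_v^2\rho^2}{16}\,z_k+ip_vh_kP_k\,,\label{zP}\\
\dot u&=p_v\,,&\ddot w&=\dot p_w=-p_v\sum_kq_kL_k\,.\label{uw}
\end{align}
Along a geodesic $u$ and $w$ are polynomials in the affine parameter. The
$P_k$ are bounded because $E$ is conserved, and by \eqref{zP} the $|z_k|$
grow at most linearly. The coordinate $v$ follows by a quadrature. No
solution leaves every compact set in finite time, so the metric is
geodesically complete.

Next we consider the complex angular momenta $M_{jk}=z_jP_k-z_kP_j$. They
are not conserved, but \eqref{zP} shows that they only precess,
\be
\dot M_{jk}=ip_v\,(h_j+h_k)\,M_{jk}\,.
\ee
As in \cite{GOKK}, a combination of such broken generators in which the
precession cancels is an SK tensor. By \eqref{tri} this is the case for
\be\label{calK}
{\cal K}_N=M_{23}\,M_{31}^2\,M_{12}^{N-3}\,,
\ee
which has rank $N$ and weight $(N-1,N-2,3)$.

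It remains to examine the tensors of lower rank. By \eqref{uw} the
components of
\be
\Xi=p_w+u\sum_kq_kL_k
\ee
are Killing vectors, and $\{\Xi,p_u\}=\sum_kq_kL_k$. Both $\Xi$ and $p_u$
commute with the $L_k$, so they act on each weight space of $V_d$. On the
space of weight $n$, the commutator of the actions of $p_u$ and of a
component of $\Xi$ is, up to sign, multiplication by the corresponding
component of $i\sum_kn_kq_k$. A commutator on a finite-dimensional space
has zero trace. Hence every weight of $V_d$ satisfies
\be
\sum_kn_kq_k=0\,.
\ee

The $q_k$ span a plane and the coefficients in \eqref{tri} are coprime,
so $n$ is an integer multiple of $(N-1,N-2,3)$. If $n\neq0$, then
$\sum_k|n_k|\geq2N$, and $d\geq N$ by Lemma \ref{L2}. All SK tensors of
rank less than $N$ therefore commute with $L_1$, whereas
$\{\re{\cal K}_N,L_1\}=-(N-1)\im{\cal K}_N\not\equiv0$. Lemma \ref{L1}
with $I=L_1$ completes the proof of the last result.

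\begin{theorem}\label{T3}
Let $D\geq10$ and $N\geq4$. The Lorentzian metric \eqref{pp} on $\R^D$
has polynomial coefficients, is Ricci-flat and geodesically complete, and
admits the essential SK tensor $\re{\cal K}_N$ of rank $N$.
\end{theorem}

\section{Concluding remarks}

We have shown that in every dimension $D\geq7$ the vacuum Einstein
equations impose no bound on the rank at which a new polynomial constant
of geodesic motion can first appear. For $D\geq10$ this remains true for
complete Ricci-flat spacetimes, so that Lorentzian signature,
completeness and high rank, asked for separately in \cite{CG}, can be
achieved together. It follows that a computation of the SK tensors up to
a fixed rank cannot, in general, determine the number of independent
polynomial integrals of a vacuum metric.

Our method does not reach the dimensions $4$, $5$ and $6$, since it needs
two planes, a radial direction and a fibre containing a null vector. In
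four dimensions we can only add an observation on rank $3$. The second
metric of signature $(2,2)$ in \cite{CG}, which comes from one of Drach's
systems, has a Lorentzian real form. This is the vacuum metric \eqref{ED}
on a domain of one plane, with $A=0$ and $\Phi=\re z^{-1/2}$, and the
cubic integral of \cite{CG} becomes
\be
|P|^2\,\im(\bar zP)+p_v^2\,\im\big(\bar z\,z^{-1/2}P\big)\,.
\ee
That system also has quadratic integrals, and we do not claim that this
tensor is essential. Whether essential tensors of unbounded rank exist
for vacuum metrics with $4\leq D\leq6$ is left open.

The Riemannian Ricci-flat metrics \eqref{flat} are incomplete. It would
be interesting to know whether the rank is also unbounded for complete
Ricci-flat or compact Einstein Riemannian manifolds of a fixed dimension,
in particular for hyperk\"ahler generalizations of the Taub-NUT space.

\end{document}
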